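\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sch}{\mathcal{S}}
\title{\textbf{Far-field expansions and sharp two-time uniqueness for the Benjamin--Ono equation in any dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Benjamin--Ono equation on $\R^d$ is well-posed in weighted Sobolev spaces enlarged by finitely many explicit tails. The admissible order of the weight is unlimited when $d$ is odd, and we find its exact range when $d$ is even. We then determine the polynomial rates at which a nonzero solution can decay at two different times. If $d$ is even, a solution that belongs to $L^2(|x|^{2r}dx)$ at two times with $r=3d/2+7$ vanishes, and this fails for every smaller $r$. If $d$ is odd, a dense set of Schwartz data gives solutions that are Schwartz again at a prescribed later time. For $d=1$ this answers a question of Linares and Ponce. We also show that, for solutions with gradient in $L^1_tL^\infty_x$, decay of order $r$ at two times forces regularity of order $r$.
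\end{abstract}

\section{Introduction}

We consider real solutions of the initial value problem (IVP)
\begin{equation}\label{HBO}\tag{HBO}
\begin{cases}
\partial_tu-\mathcal R_1\Delta u+u\partial_{x_1}u=0,& x\in\R^d,\ t\in\R,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $d\ge1$ and $\mathcal R_1$ is the multiplier with symbol $-i\xi_1/|\xi|$. For $d=1$ this is the Benjamin--Ono equation. For $d=2$ it models waves in boundary-layer shear flows \cite{PS}.

For $d\geq2$ the IVP is locally well-posed (LWP) in $H^s$ when $s>(d+1)/2$. This is due to Hickman, Linares, Ria\~no, Rogers and Wright \cite{HLRRW} for $d\ge3$ and to Schippa \cite{Sch} for $d=2$. The solutions of \cite{HLRRW}, which cover $s>5/3$ when $d=2$, also satisfy
\begin{equation}\label{lip}
\nabla u\in L^1([0,T];L^\infty(\R^d)).
\end{equation}
For $d=1$ we only use global well-posedness for $s\ge1$, see \cite{Tao}.

Since the dispersion is not smooth at $\xi=0$, spatial decay is only partly preserved. Put
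\[
Y_r=L^2(\la x\ra^{2r}dx),\qquad Z_{s,r}=H^s\cap Y_r,\qquad \dot Z_{s,r}=\{f\in Z_{s,r}:\widehat f(0)=0\}.
\]
Following the one-dimensional theory of \cite{Io,FP,FLP}, Ria\~no \cite{R} proved for $d=2,3$ that \eqref{HBO} is LWP in $Z_{s,r}$ for $r<d/2+2$ and in $\dot Z_{s,r}$ for $r<d/2+3$. He assumes $r\le s$, with $s>5/3$ if $d=2$ and $s>2$ if $d=3$. He also showed that decay of order $d/2+3$ at three times forces $u\equiv0$, and that at this rate two times are not enough. Cunha and Ria\~no \cite{CR} extended these results to all dimensions and to other dispersions, under stronger regularity assumptions which include $s\ge r+1$ when $r\geq1$. They conjectured that $s\ge r$ is the minimal condition. In one dimension, regularity was deduced from decay at two times in \cite{LP2} and, for more general dispersion, in \cite{FRR,FLMPRR}. Finally, Linares and Ponce \cite[Section 3]{LP1} ask, for $d=1$, whether decay of some higher order $r$ at only two times forces $u\equiv0$. They record that, by work of Flores \cite{Fl}, no $r<11/2$ does.

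Our aim is to continue the weighted theory past $d/2+3$ and to answer this question in every dimension. Throughout, a \emph{solution} is a real function $u\in C([0,T];H^s)$ that satisfies the equation in the sense of distributions, where $T>0$ and
\begin{equation}\label{s}
s>d/2,\qquad s\ge1.
\end{equation}

Fix a real radial $\chi\in C_c^\infty(\R^d)$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and define $G$ by $\widehat G=|\xi|\chi$. The function $G$ is smooth and behaves like a nonzero multiple of $|x|^{-d-1}$ at infinity. For $r\ge0$ let
\[
E_r=\big\{f=p(\partial)G+v:\ v\in Y_r,\ p\text{ a polynomial with }\deg p\le r-d/2-1\big\}.
\]
The decomposition is unique (Section \ref{prelim}). We write $p=p_f$, call $p_f(\partial)G$ the \emph{tail} of $f$, and set $\|f\|_{E_r}=\|v\|_{Y_r}+|p_f|$. We also use the closed subspaces
\[
E^0_r=E_r,\qquad E^1_r=\{f\in E_r:p_f(0)=0\},\qquad E^2_r=\Big\{f\in E^1_r:\nabla p_f(0)=0,\ \int f=0\Big\},
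\]
where the condition on the integral is dropped if $r\le d/2$. For $\kappa=0,1,2$ put
\[
r_\kappa=\begin{cases}3d/2+3+2\kappa,& d\text{ even},\\ \infty,& d\text{ odd}.\end{cases}
\]

\begin{theorem}\label{T1}
Let $d\ge1$, let $s$ satisfy \eqref{s}, and let $\kappa\in\{0,1,2\}$, $0\le r<r_\kappa$ and $r\le s$.
\begin{itemize}
\item[(i)] Every solution $u\in C([0,T];H^s)$ with $u_0\in E_r^\kappa$ belongs to $C([0,T];E_r^\kappa)$. Its norm there is bounded by a nondecreasing function of $\sup_t\|u(t)\|_{H^s}+\|u_0\|_{E_r}$.
\item[(ii)] If solutions $u_n$ converge to $u$ in $C([0,T];H^s)$ and $u_n(0)\to u_0$ in $E^\kappa_r$, then $u_n\to u$ in $C([0,T];E_r)$.
\end{itemize}
In particular, if $s>(d+1)/2$, then \eqref{HBO} is LWP in $H^s\cap E_r^\kappa$, with the lifespan and the uniqueness class of the $H^s$ theory.
\end{theorem}

Our next result is a unique continuation principle that involves only two times. We set $E^3_r=\{0\}$.

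\begin{theorem}\label{T2}
Let $d$ be even, $\kappa\in\{0,1,2\}$, and let $u$ be a solution. If $u_0\in E^\kappa_{r_\kappa}$ and $u(T)\in E_{r_\kappa}$, then $u_0\in E^{\kappa+1}_{r_\kappa}$. In particular,
\[
u(0),\,u(T)\in E_{3d/2+7}\quad\text{implies}\quad u\equiv0 .
\]
\end{theorem}

\begin{remarks}
\begin{itemize}
\item[(i)] We have $H^s\cap E^1_r=Z_{s,r}$ for $r<d/2+2$, and $H^s\cap E^2_r=\dot Z_{s,r}$ for $d/2<r<d/2+3$. Thus Theorem \ref{T1} contains \cite[Theorem 1.1]{R}, extends it to every dimension with $r\le s$, and lowers $s>5/3$ to $s>3/2$ in the plane. For larger $r$ it shows that the whole loss of decay is carried by finitely many coefficients.
\item[(ii)] Theorem \ref{T2} shows that the range $r<r_\kappa$ is optimal. A solution with datum in $E^\kappa_{r_\kappa}\setminus E^{\kappa+1}_{r_\kappa}$ lies outside $E_{r_\kappa}$ at every positive time.
\item[(iii)] Theorem \ref{T2} assumes no decay at intermediate times and no regularity beyond \eqref{s}. For $d=2$ it says that a solution lying in $L^2(|x|^{20}dx)$ at two times is zero.
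\end{itemize}
\end{remarks}

The exponent $3d/2+7$ cannot be lowered, and in odd dimensions no exponent works. For $s_0>d/2+1$, let $\mathcal O_T\subset H^{s_0}$ be the set of real data whose $H^{s_0}$ solution exists on $[0,T]$. This set is open and contains $0$. It contains all real data when $d=1$.

\begin{theorem}\label{T3}
Let $d\ge1$, $T>0$ and $s_0>d/2+1$. There is a dense subset of $\mathcal O_T$, consisting of Schwartz functions, whose solutions satisfy:
\begin{itemize}
\item[(i)] $u(T)\in\Sch(\R^d)$, if $d$ is odd;
\item[(ii)] $u(T)\in Y_r$ for every $r<3d/2+7$, if $d$ is even.
\end{itemize}
\end{theorem}

\begin{corol}
There is a nonzero solution with $u(0),u(T)\in Y_r$ if and only if $d$ is odd or $r<3d/2+7$.
\end{corol}

Our last theorem concerns the condition $r\le s$.

\begin{theorem}\label{T4}
Let $d\ge1$ and $r\ge0$, and let $u$ be a solution with $u(0),u(T)\in E_r$. Then $u\in C([0,T];E_r)$. If \eqref{lip} holds, then also $u\in C([0,T];H^r)$.
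\end{theorem}

\begin{remarks}
\begin{itemize}
\item[(i)] For $d=1$, Theorem \ref{T3} answers the question of \cite{LP1} in the negative. We do not study super-polynomial rates, such as exponential decay, in odd dimensions.
\item[(ii)] By Theorem \ref{T4}, a datum in $Z_{s,r}\setminus H^r$ leaves $E_r$ at once whenever \eqref{lip} holds. So $r\le s$ is necessary in the whole regularity range of \cite{R}. For \eqref{HBO} and in that range, this confirms the conjecture of \cite{CR}.
\end{itemize}
\end{remarks}

The role of parity comes from the following algebraic fact. Let $g=|x|^{-d-1}$ on $\R^d\setminus\{0\}$, and let $\mathcal P_m$ be the space of real homogeneous polynomials of degree $m$.

\begin{prop}\label{alg}
\begin{itemize}
\item[(i)] The map $p\mapsto p(\partial)g$ is injective on $\mathcal P_m$.
\item[(ii)] If $d$ is odd, then $\partial^\alpha g\,\partial^\beta g=p(\partial)g$ for some $p\in\mathcal P_{d+1+|\alpha|+|\beta|}$.
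\item[(iii)] Let $d$ be even, and let $H\in C^\infty(\R^d\setminus\{0\})$ be even and homogeneous of degree $-2d-2-2\kappa$. If $\partial_{x_1}H=p(\partial)g$ with $p\in\mathcal P_{d+2+2\kappa}$, then $H=0$.
\end{itemize}
\end{prop}

In odd dimensions the nonlinearity therefore creates only tails that the linear flow also creates, and we cancel them by adjusting the moments of $u_0$. In even dimensions the square of the leading tail is of a new type. Being nonnegative, it cannot average out in time.

Several of our tools have earlier sources. Spaces with expansions at infinity were used for the Euler equation by McOwen and Topalov \cite{MT}. Navier--Stokes flows whose decay improves at prescribed times were built by Brandolese \cite{Br}. One-sided weights go back to Kato \cite{K}, and their use at two times to Isaza, Linares and Ponce \cite{ILP}. We truncate weights and interpolate in the manner of \cite{NP,FP}, and the rescaled corrections in Section \ref{S3} follow the proof of Borel's lemma.

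Section \ref{prelim} contains preliminaries and Section \ref{energy} a weighted energy estimate. Theorems \ref{T1}--\ref{T4} are proved in Sections \ref{S1}--\ref{S4}, and Proposition \ref{alg} in the appendix.

\section{Notation and preliminary estimates}\label{prelim}

We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $\partial_1=\partial_{x_1}$ and $\|\cdot\|=\|\cdot\|_{L^2}$. We set $L^1_r=L^1(\la x\ra^rdx)$ and $C_TX=C([0,T];X)$. Let
\[
\omega(\xi)=\xi_1|\xi|,\qquad L=i\omega(D)=\mathcal R_1\Delta,\qquad S(t)=e^{tL},\qquad \zeta(x)=1-\chi(x).
\]
If $m$ is smooth near $0$, then $m^{(j)}$ or $[m]^{(j)}$ denotes the homogeneous term of degree $j$ in its Taylor series at $0$. In this section functions may be complex valued.

For $m\in C_c^\infty$, the operator $m(D)$ is convolution with a Schwartz function. By Young's inequality,
\begin{equation}\label{young}
\|m(D)f\|_{Y_r}\lesssim\min\big(\|f\|_{Y_r},\|f\|_{L^1_r}\big).
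\end{equation}
A \emph{symbol of order $-a$} is a smooth function $h$ with $|\partial^\gamma h|\lesssim_\gamma\la x\ra^{-a-|\gamma|}$ for all $\gamma$. Such an $h$ belongs to $Y_r$ for $r<a-d/2$. Its Fourier transform is smooth away from $0$ and rapidly decreasing with all its derivatives, so $(1-\chi(D))h\in\Sch$.

Away from $0$, the inverse Fourier transform of $|\xi|$ equals $c_dg$ with $c_d\ne0$. Since $(1-\chi)|\xi|$ is a symbol in $\xi$, it follows that
\begin{equation}\label{Gg}
p(\partial)G-c_d\,\zeta\,p(\partial)g\in\Sch
\end{equation}
for every polynomial $p$. Thus $\partial^\alpha G$ is a symbol of order $-d-1-|\alpha|$, and it belongs to $Y_r$ when $|\alpha|>r-d/2-1$. Hence the spaces $E_r$ decrease with $r$, we have $E_r=Y_r$ for $r\le1$, and $1-\chi(D)$ maps $E_r$ boundedly into $Y_r$.

Let $h_1,\dots,h_n$ be continuous away from $0$ and homogeneous of distinct degrees, all at least $-r-d/2$. Then
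\begin{equation}\label{hom}
\zeta\,(h_1+\dots+h_n)\in Y_r\quad\text{implies}\quad h_1=\dots=h_n=0,
\end{equation}
because the nonzero term of highest degree would dominate at infinity in an open cone. Together with \eqref{Gg} and Proposition \ref{alg}(i), this proves that $p_f$ is unique. It is real if $f$ is real.

For $f=p_f(\partial)G+v\in E_r$, put $B_f(\xi)=p_f(i\xi)$. Let $A_f$ be the Taylor polynomial of $\widehat v$ at $0$ made of the terms of degree less than $r-d/2$. For every integer $0\le n<r-d/2$ we have $Y_r\subset L^1_n$, and so
\begin{equation}\label{jet}
\widehat f(\xi)=A_f(\xi)+|\xi|B_f(\xi)+o(|\xi|^n),\qquad\xi\to0.
\end{equation}
An expansion of this form determines $A^{(j)}_f$ for $j\le n$ and $B_f^{(j)}$ for $j\le n-1$, since $A^{(j)}$ and $|\xi|B^{(j-1)}$ have opposite parities. The terms $A^{(j)}_f$ with $j<r-d/2$, and $B_f^{(j)}$ with $j\le r-d/2-1$, do not change if $f$ is regarded as an element of $E_{r'}$ with $r'>r$.

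\begin{lemma}\label{mult}
Let $m=m_0+|\xi|m_1$, where $m_0,m_1\in C_c^\infty$ are supported in a fixed ball. Then $m(D)$ is bounded on $E_r$, with norm controlled by finitely many derivatives of $m_0$ and $m_1$. Moreover,
\[
B^{(j)}_{m(D)f}=[m_0B_f+m_1A_f]^{(j)},\qquad j\le r-d/2-1 .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{multipole}
\|G*v-A_v(D)G\|_{Y_r}\lesssim\|v\|_{Y_r}.
\end{equation}
Let $n\geq-1$ be the largest integer less than $r-d/2$, or $n=-1$ if $r\le d/2$. The function in \eqref{multipole} is
\[
\int\Big(G(x-y)-\sum_{|\alpha|\le n}\frac{(-y)^\alpha}{\alpha!}\partial^\alpha G(x)\Big)v(y)\,dy .
\]
We have $n+1\ge r-d/2$. By Taylor's formula and Cauchy--Schwarz, the region $|y|\le\la x\ra/2$ contributes at most a constant times
\[
\la x\ra^{-d-2-n}\int_{|y|\le\la x\ra}\la y\ra^{n+1}|v|\,dy\lesssim\la x\ra^{-r-d/2-1/2}\|v\|_{Y_r}.
\]
In the region $|y|>\la x\ra/2$, the term $G(x-y)$ contributes $O\big(\la x\ra^{-r}\,|G|*(\la\cdot\ra^r|v|)\big)$, and $G\in L^1$. Each remaining term contributes at most a constant times
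\[
\la x\ra^{-d-1-|\alpha|}\int_{|y|>\la x\ra/2}|y|^{|\alpha|}|v|\,dy\lesssim\la x\ra^{-r-d/2-1}\|v\|_{Y_r}.
\]
This proves \eqref{multipole}. Hence $G*v\in E_r$ and $B^{(j)}_{G*v}=A_v^{(j)}$ for $j\le r-d/2-1$.

Now let $f=p(\partial)G+v$. We write
\[
m\widehat f=|\xi|\chi\cdot\big(m_0B_f+m_1\widehat v\big)+\big(m_0+(1-\chi)|\xi|m_1\big)\widehat v+|\xi|^2\chi m_1B_f .
\]
By \eqref{young}, the last two terms and the bracket in the first term are Fourier transforms of elements of $Y_r$. Applying \eqref{multipole} to the first term finishes the proof.
\end{proof}

Because $\omega^2$ is a polynomial, $\cos t\omega$ and $(\sin t\omega)/\omega$ are entire functions of $\xi$. We have
\begin{equation}\label{split}
e^{it\omega}=\cos t\omega+|\xi|\,i\xi_1\frac{\sin t\omega}{\omega},\qquad \cos t\omega=1+O(|\xi|^4),\qquad\frac{\sin t\omega}{\omega}=t+O(|\xi|^4).
\end{equation}
So Lemma \ref{mult} applies to $\chi(D)S(t)$, and this operator on $E_r$ is norm continuous in $t$.

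We need two facts about products. Let $\rho\ge1$ and $f=\tau+v\in E_\rho$, with tail $\tau$. Since $E_\rho\subset Y_1$ and $f^2-\tau^2=v(f+\tau)$,
\begin{equation}\label{quad}
\|f^2-\tau^2\|_{L^1_{\rho+1}}\lesssim\|f\|_{E_\rho}^2,
\end{equation}
and $f\mapsto f^2-\tau^2$ is a continuous quadratic map between these spaces. Next, Proposition \ref{alg}(ii) and \eqref{Gg} give
\begin{equation}\label{odd}
\partial^\alpha G\,\partial^\beta G\in p(\partial)G+\Sch\quad\text{for some }p\in\mathcal P_{d+1+|\alpha|+|\beta|},\quad\text{if $d$ is odd}.
\end{equation}

Finally we recall the sharp G\aa rding inequality \cite[Theorem 18.1.14]{H}. If $a(x,\xi)\in S^1_{1,0}$ is nonnegative, then $\operatorname{Re}\la a(x,D)z,z\ra\ge-C\|z\|^2$, where $C$ depends on finitely many seminorms of $a$.

\subsection{The flow in Sobolev spaces}

Under \eqref{s}, $H^s$ is an algebra of bounded functions, and a solution belongs to $C_TH^1\cap C^1_TH^{-1}$. Hence $\|u(t)\|=\|u_0\|$ and Duhamel's formula holds. We use its low-frequency part,
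\begin{equation}\label{duh}
\chi(D)u(t)=\chi(D)S(t)u_0-\frac12\int_0^t\chi(D)S(t-t')\N(t')\,dt',\qquad\N=\chi(D/2)\partial_1(u^2).
\end{equation}
The classical energy method \cite{BS,KP} shows that for $s_0>d/2+1$ the set $\mathcal O_T$ is open and the flow map $\mathcal O_T\to C_TH^{s_0}$ is continuous. It also shows that data in $\mathcal O_T\cap H^s$, $s\ge s_0$, give solutions in $C_TH^s$ with
\begin{equation}\label{high}
\sup_t\|u(t)\|_{H^s}\le\|u_0\|_{H^s}\exp\Big(C_s\int_0^T\|\nabla u\|_{L^\infty}dt\Big).
\end{equation}

\section{A weighted energy estimate}\label{energy}

\begin{lemma}\label{en}
Let $s$ satisfy \eqref{s} and let $r\ge0$. Let $w\in C_TH^s$, $b\in C_TW^{1,\infty}$ and $F\in C_TY_r$ be real, with
\[
\partial_tw=Lw-\partial_1\big(bw+\tfrac12w^2\big)+F,\qquad w(0)\in Y_r .
\]
Assume that $r\le1$, or that $\widehat w(t)$ vanishes on $|\xi|<1$ for all $t$. Assume also that one of the following holds:
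\[
\text{\rm(a)}\ \ r\le s;\qquad\qquad\text{\rm(b)}\ \ w(T)\in Y_r .
\]
Then $w\in C_TY_r$. In case {\rm(a)},
\[
\|w\|_{C_TY_r}\le C\big(\|w(0)\|_{Y_r}+\|F\|_{C_TY_r}+\|w\|_{C_TH^s}\big),
\]
where $C$ depends on $T$ and on bounds for $\|w\|_{L^\infty}$ and $\|b\|_{W^{1,\infty}}$. Moreover, in case {\rm(a)}, a sequence of such $w$ converges in $C_TY_r$ if $b$ stays bounded and $(w,w(0),F)$ converges in $C_TH^s\times Y_r\times C_TY_r$.
\end{lemma}

\begin{proof}
Let $\theta\ge1$ be a smooth function whose derivatives of positive order are bounded; it will be chosen below. For $R\ge0$ and $0<\epsilon\le1$ put
\[
W=\sigma_R\lambda^r,\qquad\sigma_R=\Big(\frac{\theta}{R+\theta}\Big)^{1/2},\qquad\lambda=\frac{\theta}{1+\epsilon\theta}.
\]
Then $W$ is bounded above and below, and it is a nondecreasing function of $\theta$. Uniformly in $R$ and $\epsilon$,
\begin{equation}\label{W}
|\nabla W|\lesssim W/\theta,\qquad|\partial^\gamma W|\lesssim_\gamma W,\qquad W(x)\lesssim\la x-y\ra^{r+1/2}W(y).
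\end{equation}
All constants below are independent of $R$ and $\epsilon$.

Write $L=\widetilde L+L_0$, where $\widetilde L=i\widetilde\omega(D)$ and $\widetilde\omega=(1-\chi(2\xi))\omega$ is a smooth symbol of order two. The kernel of $L_0$ is $O(\la x\ra^{-d-2})$. If $r\le1$, then \eqref{W} and Young's inequality give $\|WL_0w\|\lesssim\|Ww\|$. Otherwise $L_0w=0$.

If $k$ is the convolution kernel of $\widetilde L$, then $W\widetilde LW^{-1}$ has kernel $k(x-y)W(x)/W(y)$. By Taylor's formula,
\[
\frac{W(x)}{W(y)}=1+(x-y)\cdot\nabla\log W(x)+\sum_{|\beta|=2}(x-y)^\beta\rho_\beta(x,y),
\]
and by \eqref{W} every derivative of $\rho_\beta$ is $O(\la x-y\ra^{r+1/2})$. For $|\beta|=2$, $x^\beta k$ is the kernel of a smooth multiplier of order zero, and it decreases rapidly at infinity. We split the corresponding terms with the cutoff $\chi(x-y)$. The part near the diagonal is a pseudo-differential operator of order zero, and the rest is bounded on $L^2$ by Schur's test. Therefore
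\[
W\widetilde LW^{-1}=\widetilde L-\nabla\log W\cdot(\nabla\widetilde\omega)(D)+\mathcal Q,\qquad\|\mathcal Q\|_{L^2\to L^2}\lesssim1 .
\]

Since $w\in C_TH^1\cap C_T^1H^{-1}$, we may pair the equation with $W^2w$. Integration by parts gives
\[
\int W^2w\,\partial_1\big(bw+\tfrac12w^2\big)=\int\Big(\tfrac12W^2\partial_1b-bW\partial_1W-\tfrac23wW\partial_1W\Big)w^2,
\]
which is $O(\|Ww\|^2)$. Put $z=Ww$. As $\widetilde L$ is skew-symmetric, we obtain
\begin{equation}\label{id}
\Big|\frac12\frac{d}{dt}\|z\|^2+I\Big|\le C\|z\|^2+\|WF\|\|z\|,\qquad I=\big\la\nabla\log W\cdot(\nabla\widetilde\omega)(D)z,z\big\ra .
\end{equation}

\emph{Case} (a). Take $\theta=\la x\ra$, so that $1/2\le\lambda\le\la x\ra$. Moving the multiplier to the other factor and using \eqref{W}, we get
\[
|I|\lesssim\|z\|\,\|w\nabla W\|_{H^1}\lesssim\|z\|\big(\|z\|+\|\sigma_R\lambda^{r-1}\nabla w\|\big).
\]
Let $\phi_n=\phi(\cdot-n)$, $n\in\mathbb Z^d$, be a smooth partition of unity with $\phi\in C_c^\infty$. On the support of $\phi_n$, the functions $\sigma_R$ and $\lambda$ are comparable to their values at $n$. Since $s\ge\max(r,1)$, we have $\lambda(n)^{r-1}\la\xi\ra\lesssim\lambda(n)^r+\la\xi\ra^s$. Plancherel's theorem, applied to each $\phi_nw$, yields
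\[
\|\sigma_R\lambda^{r-1}\nabla w\|\lesssim\|z\|+\eta_R(w),\qquad\eta_R(w)^2=\sum_n\sigma_R(n)^2\|\phi_nw\|_{H^s}^2\lesssim\|w\|_{H^s}^2 .
\]
We apply Gronwall's lemma to \eqref{id} and let $\epsilon\to0$:
\begin{equation}\label{tight}
\sup_t\|\sigma_Rw(t)\|_{Y_r}\lesssim\|\sigma_Rw(0)\|_{Y_r}+\int_0^T\big(\|\sigma_RF\|_{Y_r}+\eta_R(w)\big)dt .
\end{equation}
The choice $R=0$ gives the stated bound.

As $R\to\infty$, $\sigma_R$ tends to $0$ pointwise. Hence the right side of \eqref{tight} tends to $0$, uniformly when $w(0)$ and $F(t)$ range over a compact subset of $Y_r$ and $w(t)$ over a compact subset of $H^s$. Also $\sigma_R^2\ge1/2$ where $\theta\ge R$. So the $Y_r$ norm of $w(t)$ outside a large ball is uniformly small. Together with continuity in $L^2$, this gives both the continuity in time and the convergence statement.

\emph{Case} (b). Let $e$ run over the basis $e_1,\,e_1+e_2,\dots,\,e_1+e_d$ of $\R^d$. We have
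\[
\partial_{\xi_1}\omega\ge|\xi|,\qquad|\partial_{\xi_j}\omega|=|\xi_1\xi_j|/|\xi|\le|\xi|/2\quad(j\ge2).
\]
Hence $e\cdot\nabla\widetilde\omega\ge0$ for $|\xi|\ge1$, and $e\cdot\nabla\widetilde\omega$ is bounded below. Take $\theta=\vartheta(\pm e\cdot x)$ with $\vartheta(y)=1+y+\la y\ra$. Then $\nabla\log W=\pm\beta(x)e$, where $\beta\ge0$ is uniformly bounded with all its derivatives. The sharp G\aa rding inequality gives $\pm I\ge-C\|z\|^2$.

For the sign $+$ we integrate \eqref{id} forward from $0$, and for the sign $-$ backward from $T$. After letting $\epsilon\to0$ we find, in both cases,
\[
\sup_t\|\sigma_R\theta^rw(t)\|\lesssim\|\sigma_Rw(0)\|_{Y_r}+\|\sigma_Rw(T)\|_{Y_r}+\int_0^T\|\sigma_RF\|_{Y_r}dt .
\]
The maximum of the $2d$ functions $\theta$ is comparable to $\la x\ra$. Taking $R=0$ and then $R\to\infty$, as before, shows that $w\in C_TY_r$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S1}

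We prove a statement that also serves for Theorems \ref{T2} and \ref{T4}.

\begin{prop}\label{main}
Let $\kappa\in\{0,1,2\}$ and $0\le r<r_\kappa$, and let $u\in C_TH^s$ be a solution with $u_0\in E^\kappa_r$. Assume that {\rm(a)} $r\le s$, or {\rm(b)} $u(T)\in E_r$. Then $u\in C_TE_r^\kappa$. In case {\rm(a)}, the bound and the convergence in Theorem \ref{T1} hold. If $r>1$, then $\N\in C_TE_r$, and for $j\le r-d/2-1$,
\begin{equation}\label{B}
\begin{aligned}
B^{(j)}_{u(t)}=\Big[&\cos(t\omega)B_{u_0}+i\xi_1\frac{\sin t\omega}{\omega}A_{u_0}\\
&-\frac12\int_0^t\Big(\cos((t-t')\omega)B_{\N(t')}+i\xi_1\frac{\sin(t-t')\omega}{\omega}A_{\N(t')}\Big)dt'\Big]^{(j)} .
\end{aligned}
\end{equation}
In particular, as far as the index lies in this range,
\begin{equation}\label{low}
\begin{gathered}
B^{(0)}_{u(t)}=B^{(0)}_{u_0},\qquad B^{(1)}_{u(t)}=B^{(1)}_{u_0}+it\xi_1\widehat{u_0}(0),\\
B^{(2)}_{u(t)}=B^{(2)}_{u_0}+it\xi_1A^{(1)}_{u_0}+\frac{t^2}{4}\xi_1^2\|u_0\|^2 .
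\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
Lemma \ref{en}(a), with $w=u$ and $b=F=0$, gives $u\in C_TY_{\min(r,1)}=C_TE_{\min(r,1)}$. We now raise the weight by at most one unit at a time. Let
\[
1\le\rho<\rho'\le\min(\rho+1,r).
\]
Suppose that $u\in C_TE_\rho$, and that its tail $\tau(t)$ in $E_\rho$ contains no $\partial^\alpha G$ with $|\alpha|<\kappa$. We prove the same for $\rho'$. Write $u=b+w$ with $b=\chi(D)u$.

\emph{Low frequencies.} By \eqref{young} and \eqref{quad}, $\chi(D/2)\partial_1(u^2-\tau^2)\in C_TY_{\rho'}$. The function $\tau^2$ moves continuously in a finite-dimensional space. If $d$ is even, $\partial_1(\tau^2)$ is a symbol of order $-2d-3-2\kappa$, and it lies in $Y_{\rho'}$ because $\rho'<r_\kappa$. If $d$ is odd, \eqref{odd} shows that $\partial_1(\tau^2)\in E_{\rho'}$ and that its tail polynomial has no term of degree less than $d+2$.

In both cases $\N\in C_TE_{\rho'}$ and $B_\N^{(j)}=0$ for $j\le2$. By \eqref{duh}, \eqref{split} and Lemma \ref{mult}, $b\in C_TE_{\rho'}$, and $B^{(j)}_{b(t)}$ is given by the right side of \eqref{B} for $j\le\rho'-d/2-1$.

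\emph{High frequencies.} The function $w$ satisfies the equation of Lemma \ref{en} with
\[
F=\tfrac12\chi(D)\partial_1\big(w(u+b)\big)-\tfrac12(1-\chi(D))\chi(D/4)\partial_1(b^2).
\]
Here we used that $b^2$ has spectrum in $|\xi|\le4$. Since $w\in C_TY_\rho$ and $u+b\in C_TY_1$, we have $w(u+b)\in C_TL^1_{\rho+1}$. The tail of $b$ in $E_\rho$ is $\tau$, so $b^2-\tau^2\in C_TL^1_{\rho+1}$ by \eqref{quad}. Also $(1-\chi(D))\tau^2\in\Sch$. Thus \eqref{young} gives $F\in C_TY_{\rho'}$.

Moreover $w(0)\in Y_{\rho'}$, and $w(T)\in Y_{\rho'}$ in case (b). Lemma \ref{en} yields $w\in C_TY_{\rho'}$. Hence $u\in C_TE_{\rho'}$ and $B_u=B_b$, which proves \eqref{B} at the level $\rho'$.

\emph{Conclusion.} Near $0$ we have $\widehat\N=i\xi_1\|u_0\|^2+o(|\xi|)$. So $A^{(0)}_\N=0$ and $A^{(1)}_\N=i\xi_1\|u_0\|^2$ whenever these are defined. With \eqref{split}, this reduces \eqref{B} to \eqref{low} for $j\le2$. Since $u_0\in E_r^\kappa$, \eqref{low} shows that $B^{(j)}_{u(t)}=0$ for $j<\kappa$. This closes the induction, and finitely many steps reach $r$. If $r>d/2$, the Fourier transform of \eqref{duh} at $\xi=0$ gives $\int u(t)=\int u_0$. Hence $u\in C_TE_r^\kappa$.

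At each step, $\N$ and $F$ are bounded quadratic functions of $u\in C_TE_\rho$, and $b$ is a bounded linear function of $(u_0,\N)$. In case (a), the bound and the convergence therefore pass from $\rho$ to $\rho'$ by the last two assertions of Lemma \ref{en}.
\end{proof}

Case (a) gives parts (i) and (ii) of Theorem \ref{T1}. The last assertion of the theorem follows from these and \cite{HLRRW,Sch,Tao}.

\begin{rem}
Case (b) and \eqref{low} also give the continuation principles of \cite{R} for every $d$ and every solution. If $u\in Y_{d/2+2}$ at two times, then $\int u=0$ at those times. If $u\in Y_{d/2+3}$ at three times, then the quadratic polynomial $t\mapsto B^{(2)}_{u(t)}$ has three zeros, and so $u\equiv0$.
\end{rem}

\section{Proof of Theorem \ref{T2}}\label{S2}

Put $r=r_\kappa$. Proposition \ref{main}(b) gives $u\in C_TE^\kappa_{r-1}$. Let $\tau(t)$ be the tail of $u(t)$ in this space, and let $q_t\in\mathcal P_\kappa$ be the term of degree $\kappa$ of $p_{u(t)}$. Define
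\[
h(t)=\big(c_d\,q_t(\partial)g\big)^2\ge0,\qquad\Theta(t)=\partial_1\big(\zeta h(t)\big),\qquad H=\int_0^Th(t)\,dt .
\]
The functions $h(t)$ and $H$ are even and homogeneous of degree $-2d-2-2\kappa$. Note that $\tau$, $h$ and $\Theta$ move continuously in finite-dimensional spaces.

\begin{claim}\label{c1}
We have $\partial_1(\zeta H)\in E_r$.
\end{claim}

Assume the claim for the moment. By \eqref{Gg}, $\zeta\big(\partial_1H-p(\partial)g\big)\in Y_r$ for some polynomial $p$ of degree at most $r-d/2-1=d+2+2\kappa$. The function $\partial_1H$ is homogeneous of degree $-2d-3-2\kappa=-r-d/2$. So \eqref{hom} gives
\[
\partial_1H=p^{(d+2+2\kappa)}(\partial)g,
\]
and Proposition \ref{alg}(iii) gives $H=0$. Since $h$ is nonnegative and continuous in $t$, it vanishes for all $t$. By Proposition \ref{alg}(i), $B^{(\kappa)}_{u(t)}=0$ on $[0,T]$.

We now read off the conclusion from \eqref{low}. If $\kappa=0$, then $u_0\in E^1_r$. If $\kappa=1$, then $B^{(1)}_{u_0}=0$ and $\widehat{u_0}(0)=0$, so $u_0\in E^2_r$. If $\kappa=2$, the coefficient of $t^2$ gives $u_0=0$. The last assertion of the theorem follows by applying the three cases in turn and using $\|u(t)\|=\|u_0\|$.

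\begin{proof}[Proof of Claim \ref{c1}]
By \eqref{quad}, $u^2-\tau^2\in C_TL^1_r$. By \eqref{Gg}, $\partial_1(\tau^2-\zeta h)$ is a symbol of order $-2d-4-2\kappa$, so it belongs to $Y_r$. Hence $\N-\chi(D/2)\Theta\in C_TY_r$. Since $u_0,u(T)\in E_r$, formula \eqref{duh} and Lemma \ref{mult} imply
\[
\int_0^T\chi(D)S(T-t)\Theta(t)\,dt\in E_r .
\]
It remains to remove the operator. We have
\[
\chi(D)S(t')\Theta-\Theta=(\chi(D)-1)\Theta+m_{t'}(D)\partial_1\Theta,\qquad m_{t'}=\chi\,\frac{\cos t'\omega-1}{i\xi_1}+|\xi|\,\chi\,\frac{\sin t'\omega}{\omega}.
\]
The first term on the right is a Schwartz function. The function $\partial_1\Theta$ is a symbol of order $-2d-4-2\kappa$, so it lies in $Y_r$. Since $(\cos t'\omega-1)/\xi_1$ is entire, Lemma \ref{mult} places the second term in $E_r$, continuously in the time variables. Therefore $\int_0^T\Theta\,dt=\partial_1(\zeta H)\in E_r$.
\end{proof}

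\section{Proof of Theorem \ref{T3}}\label{S3}

Real Schwartz functions whose Fourier transform vanishes near $0$ are dense in $\mathcal O_T$. Fix such a function $\varphi\in\mathcal O_T$. Let $\delta>0$ be so small that the closed ball $\mathcal B$ of radius $\delta$ about $\varphi$ in $H^{s_0}$ lies in $\mathcal O_T$ and its solutions are bounded in $C_TH^{s_0}$. It suffices to find one datum in $\mathcal B$ with the required properties.

Put $k_*=\infty$ if $d$ is odd and $k_*=d+4$ if $d$ is even. The norms
\[
\|f\|_{(k)}=\|f\|_{H^{s_0+k}}+\|f\|_{Y_k}
\]
increase with $k$ and define the topology of $\Sch$. Let $u_0\in\mathcal B\cap\Sch$ have mean zero, and write the Taylor series of $\widehat{u_0}$ as $\sum_{|\alpha|\ge1}\nu_\alpha(i\xi)^\alpha$, with $\nu_\alpha\in\R$. By \eqref{high} and Theorem \ref{T1}, $u\in C_TH^s\cap C_TE_r^2$ for all $s$ and all $r<r_2$. In particular $B^{(0)}_{u(T)}=B^{(1)}_{u(T)}=0$.

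\subsection{The tail at time $T$}

\begin{claim}\label{c2}
For each integer $1\le k\le k_*$,
\[
B^{(k+1)}_{u(T)}=iT\xi_1\sum_{|\alpha|=k}\big(\nu_\alpha-\Phi_\alpha(u_0)\big)(i\xi)^\alpha .
\]
Here the $\Phi_\alpha$ are real and continuous for the topology of $\Sch$, and there is a nondecreasing function $\mathcal C_k$ such that
\begin{equation}\label{Phi}
|\Phi_\alpha(u_0)|\le\mathcal C_k\Big(\|u_0\|_{(k)}+\sum_{1\le|\beta|<k}|\nu_\beta|\Big),\qquad|\alpha|=k .
\end{equation}
\end{claim}

The point is that $\|u_0\|_{(k)}$ is too weak to control the moments of order $k$.

\begin{proof}
By \eqref{high} and Theorem \ref{T1}, $\|u\|_{C_TE_k}$ is bounded in terms of $\|u_0\|_{(k)}$. Let $\tau$ be the tail of $u$ in $E_k$. By \eqref{quad}, the Fourier transform of $u^2-\tau^2$ is of class $C^{k+1}$, with norm $O(\|u\|_{E_k}^2)$.

The function $\tau^2$ is a combination of finitely many products $\partial^\alpha G\,\partial^\beta G$ with $|\alpha|,|\beta|\ge2$, and its coefficients are $O(\|u\|_{E_k}^2)$. If $d$ is odd, these products are described by \eqref{odd}. If $d$ is even, they are $O(\la x\ra^{-2d-6})$, so they belong to $L^1_{k+1}$ because $k+1\le d+5$. In both cases
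\[
\widehat{u^2}(t,\xi)=\mathfrak a(t,\xi)+|\xi|\mathfrak b(t,\xi)+o(|\xi|^{k+1}),
\]
where $\mathfrak a$ and $\mathfrak b$ are polynomials in $\xi$ whose coefficients are continuous in $t$ and are $O(\|u\|^2_{C_TE_k})$.

Choose $r$ with $k+2+d/2<r<r_2$. Then $\N\in C_TE_r$. By uniqueness in \eqref{jet}, $A_\N=i\xi_1\mathfrak a$ and $B_\N=i\xi_1\mathfrak b$ up to degree $k+1$. Since $B_{u_0}=0$, formula \eqref{B} becomes
\[
B^{(k+1)}_{u(T)}=i\xi_1\Big[\frac{\sin T\omega}{\omega}\widehat{u_0}-\frac12\int_0^T\Big(\cos((T-t)\omega)\,\mathfrak b+i\xi_1\frac{\sin(T-t)\omega}{\omega}\,\mathfrak a\Big)dt\Big]^{(k)}.
\]
The first term in the bracket contributes $T\widehat{u_0}^{(k)}$ plus a linear combination of the $\nu_\beta$ with $|\beta|<k$. This defines $\Phi_\alpha$ and proves \eqref{Phi}. The $\Phi_\alpha$ are real because $p_{u(T)}$ is real.

If the data converge in $\Sch$, the solutions converge in $C_TH^{s_0}$ and are bounded in every $C_TH^s$, by \eqref{high}. So they converge in every $C_TH^s$, and by Theorem \ref{T1}(ii) in $C_TE_r$. This gives the continuity.
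\end{proof}

\subsection{Choice of the moments}

For $|\alpha|=k$ define $\varphi_\alpha$ by $\widehat{\varphi_\alpha}=(i\xi)^\alpha\chi(\lambda_k\xi)$, where $\lambda_k\ge1$ is to be chosen. This function is real, and by scaling
\[
\|\varphi_\alpha\|_{(k)}\lesssim_k\lambda_k^{-d/2}.
\]
We choose numbers $M_k$ and $\lambda_k$, $1\le k\le k_*$, inductively. Given those of smaller index, set
\[
M_k=\mathcal C_k\Big(\|\varphi\|_{(k)}+\delta+\sum_{1\le|\beta|<k}M_{|\beta|}\big(1+\|\varphi_\beta\|_{(k)}\big)\Big).
\]
Then take $\lambda_k$ so large that
\begin{equation}\label{small}
M_k\sum_{|\alpha|=k}\|\varphi_\alpha\|_{(k)}\le2^{-k}\delta .
\end{equation}

Let $\mathcal K=\prod_{1\le|\alpha|\le k_*}[-M_{|\alpha|},M_{|\alpha|}]$, with the product topology. It is a compact convex subset of a locally convex space. For $\nu\in\mathcal K$ put
\[
u_0^\nu=\varphi+\sum_{1\le|\alpha|\le k_*}\nu_\alpha\varphi_\alpha .
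\]
By \eqref{small} the sum converges in $\Sch$, uniformly on $\mathcal K$. So $\nu\mapsto u_0^\nu$ is continuous into $\Sch$ and takes values in $\mathcal B$. The Taylor series of $\widehat{u_0^\nu}$ is $\sum\nu_\alpha(i\xi)^\alpha$.

Again by \eqref{small}, the terms with $|\alpha|\ge k$ contribute at most $\delta$ to $\|u^\nu_0\|_{(k)}$. Hence \eqref{Phi} gives $|\Phi_\alpha(u_0^\nu)|\le M_{|\alpha|}$. Thus $\nu\mapsto(\Phi_\alpha(u_0^\nu))_\alpha$ maps $\mathcal K$ continuously into itself, and by the Schauder--Tychonoff theorem it has a fixed point.

For the corresponding solution, Claim \ref{c2} gives $B^{(j)}_{u(T)}=0$ for all $j\le k_*+1$. If $d$ is even and $r<3d/2+7$, tail polynomials in $E_r$ have degree at most $d+5=k_*+1$. Hence $u(T)\in Y_r$. If $d$ is odd, $u(T)$ belongs to every $Y_r$ and every $H^s$, and so to $\Sch$. \qed

\section{Proof of Theorem \ref{T4}}\label{S4}

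We may assume $u\not\equiv0$. By Theorem \ref{T2} there is a smallest $\kappa$ with $r<r_\kappa$. The same theorem, applied to the smaller indices, gives $u_0\in E^\kappa_r$. Proposition \ref{main}(b) then yields $u\in C_TE_r$. In particular $w=(1-\chi(D))u\in C_TY_r$.

Now assume \eqref{lip} and $r>s$, so that $r>1$. For $N=4,8,16,\dots$ let $P_N=\chi(D/N)-\chi(2D/N)$ and $u_N=P_Nu=P_Nw$. We have
\begin{equation}\label{orth}
\sum_N\|u_N\|_{Y_r}^2\lesssim\|w\|_{Y_r}^2 .
\end{equation}
For integer $r$ this follows from Leibniz's rule on the Fourier side, and the general case follows by interpolation. The function $u_N$ belongs to $C^1_TY_1$ and solves
\[
\partial_tu_N=Lu_N-u\partial_1u_N+F_N,\qquad F_N=[u,P_N]\partial_1u .
\]
Write $u=u'+u''$ with $u'=\chi(16D/N)u$. The commutator $[u',P_N]$ has norm $O(N^{-1}\|\nabla u\|_{L^\infty})$ on $L^2$, and it only involves input frequencies in $N/4\le|\xi|\le4N$. The two terms that contain $u''$ are $O(\|u''\|\|\nabla u\|_{L^\infty})$ in $L^2$. Hence
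\[
\|F_N\|\lesssim\|\nabla u\|_{L^\infty}\big\|\mathbf 1_{|\xi|\ge N/16}\,\widehat u\big\| .
\]

For $M\ge1$ let $\mu_N=N\min(N,M)^{r-1}$, and set
\[
\Lambda(t)^2=\|u_0\|^2+\sum_N\mu_N^2\|u_N\|^2,\qquad\Gamma(t)^2=\sum_N\mu_N^2N^{-2}\|x_1u_N\|^2 .
\]
The function $\Lambda$ is finite and continuous because $u\in C_TH^1$. All constants below are independent of $M$. Since $2\mu_N\le\mu_{2N}\le2^r\mu_N$, we have $\sum\mu_N^2\|F_N\|^2\lesssim\|\nabla u\|_{L^\infty}^2\Lambda^2$. The $L^2$ identity for $u_N$ then gives
\begin{equation}\label{Lam}
\sum_N\mu_N^2\Big|\frac{d}{dt}\|u_N\|^2\Big|\lesssim\|\nabla u\|_{L^\infty}\Lambda^2 .
\end{equation}
By Gronwall's lemma, $\Lambda(t)\sim\Lambda(0)$ on $[0,T]$.

Next we use the virial identity
\[
\frac{d}{dt}\int x_1u_N^2=-\big\la(\partial_{\xi_1}\omega)(D)u_N,u_N\big\ra+\int(u+x_1\partial_1u)u_N^2+2\la x_1u_N,F_N\ra .
\]
The first term on the right is at most $-\frac N2\|u_N\|^2$. We multiply by $\mu_N^2/N$, integrate in time and sum. With constants depending on $u$ and $T$, this gives
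\[
\Lambda(0)^2\lesssim1+\Lambda(0)\sup_t\Gamma+\sup_t\sum_N\mu_N^2N^{-1}\|u_N\|^2 .
\]
Let $\delta>0$. The last sum is at most $\delta\Lambda^2+C_\delta$. From $|x|/N\le\delta+\delta^{1-r}(|x|/N)^r$, $\mu_N\le N^r$ and \eqref{orth}, we also get $\Gamma\le\delta\Lambda+C_\delta$. Thus
\[
\Lambda(0)^2\le C\delta\Lambda(0)^2+C_\delta(1+\Lambda(0)),
\]
with $C$ independent of $\delta$. For small $\delta$ this bounds $\Lambda(0)$ uniformly in $M$. Letting $M\to\infty$ in the time integral of \eqref{Lam}, we obtain $\sum_NN^{2r}\sup_t\|u_N(t)\|^2<\infty$. Hence $u\in C_TH^r$. \qed

\section{Appendix: proof of Proposition \ref{alg}}

(i) Suppose that $p\in\mathcal P_m$ and $p(\partial)g=0$ away from $0$. The inverse Fourier transform of $p(i\xi)|\xi|$ is then supported at $0$, so $p(i\xi)|\xi|$ is a polynomial. It is homogeneous of degree $m+1$ and has parity $(-1)^m$. Hence it vanishes, and $p=0$.

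(ii) By induction on $m$, the map $p\mapsto|x|^{d+1+2m}p(\partial)g$ sends $\mathcal P_m$ into itself. It is injective by (i), and therefore onto. Let $n=|\alpha|+|\beta|$ and $m=n+d+1$. For some $q\in\mathcal P_n$,
\[
\partial^\alpha g\,\partial^\beta g=q(x)|x|^{-2d-2-2n}=\big(q(x)|x|^{d+1}\big)|x|^{-d-1-2m}.
\]
Since $d$ is odd, $q|x|^{d+1}\in\mathcal P_m$. Surjectivity provides the required $p$.

(iii) The function $\partial_1H$ is odd, while $p(\partial)g$ is even because $d+2+2\kappa$ is even. So $\partial_1H=0$. Then $H$ is constant on each line parallel to the $x_1$-axis that misses the origin, and it tends to $0$ along that line. As $d\ge2$, the union of these lines is dense, and $H=0$. \qed

\end{document}
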